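\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\beginProof}{\par{\bf Proof. }}
\newcommand{\finProof}{{\bf Q.E.D.}\par}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\ari}[1]{\widehat{#1}}
\newcommand{\mtr}[1]{\overline{#1}}
\newcommand{\ac}{\widehat{\mathrm c}_1}
\newcommand{\ACH}{\widehat{\mathrm{CH}}{}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\operatorname{tr}}

\title{Theta divisors and arithmetic multiplicative classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Maillot and R\"ossler for the
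analytic torsion of a family of smooth theta divisors, and we correct
one of its constants. The proof rests on a single identity, applied
first to the total Chern class and then to the Todd class.
\end{abstract}

\section{Introduction}

This note aims to simplify the arithmetic computation of the analytic
torsion of a smooth theta divisor. Yoshikawa expressed this torsion
through the Petersson norm of a Siegel modular form \cite[Th.~5.2]{Y}
and asked for the field of definition of that form. Maillot and
R\"ossler approached the question through an identity in the arithmetic
Chow group of the base, with all constants explicit \cite[Th.~2.4]{MR}.
This identity is what we prove, over the same bases
(Theorem~\ref{main}). The separate computations of \cite{MR} on Igusa's
forms and on K3 surfaces are not considered here.

The proof in \cite{MR}, the only earlier one we know, applies the
arithmetic Riemann--Roch theorem to the divisor and moves the resulting
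Todd class to a projective bundle along the Gauss map. It draws on four
further inputs:
\begin{itemize}
\item the generic finiteness of the Gauss map \cite{A}, and its degree;
\item Mourougane's formula for the height of a projective bundle
\cite{Mo};
\item the secondary Chern classes of the tautological sequence
\cite[Prop.~5.3]{GS2}, from which the secondary Todd class is extracted
by an identity of Hirzebruch;
\item a second use of arithmetic Riemann--Roch, on the abelian scheme,
together with the Ray--Singer vanishing theorem for the torsion of a
torus \cite{RS}.
\end{itemize}
We invoke none of these, and we never leave the divisor and its abelian
scheme. Lemma~\ref{mult} computes the direct image of every
multiplicative class of the tangent bundle of the divisor, in terms of
one unknown class. For the total Chern class the answer is zero, for
reasons of rank, and this determines the unknown. For the Todd class the
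answer is the term that Riemann--Roch requires. The cohomological term
is obtained by linear algebra (Lemma~\ref{coh}).

The simplification lies in this arrangement, and the individual steps
have antecedents. From \cite{MR} we keep the application of
Riemann--Roch to the divisor, the comparison of $L^2$ norms under
restriction, and the evaluation of the $R$-genus. The use of a vanishing
top Chern class to find an arithmetic self-intersection goes back to
Gillet and Soul\'e's treatment of projective space \cite[\S5]{GS2}.
Formula \eqref{sec} below is a multiplicative form of Tamvakis's formula
for power sums \cite[Th.~3]{T}, and we derive it by his method. The
exterior algebra argument of Lemma~\ref{coh} occurs without metrics in
\cite[Prop.~4.3, 4.5]{Y}, and the trace identity \eqref{trace} occurs in
\cite[(5.5)]{Y}.

Our formula differs from the one printed in \cite{MR} by the logarithm
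of a rational number. In relative dimension $g$, the two statements are
equivalent whenever $(g-1)!$ is invertible on the base, in particular
over $\mQ$. The appendix proves this, and shows by an example that the
correction is necessary over $\mZ$. All our references to \cite{MR} are
to its arXiv version.

Our conventions are those of \cite{GS1,GS2,GS3}, of which
\cite[\S\S2--3]{GRS} gives a summary. The three general results that we
need from this theory are stated as (A), (B) and (C) below.

\section{Yoshikawa's modular forms attached to theta divisors}

Let $B$ be an integral, regular, quasi-projective arithmetic variety
over an arithmetic ring. Let $\pi:\CA\to B$ be an abelian scheme with
unit section $e$, of relative dimension $g\geqslant2$ (this bound is
implicit in \cite{MR}). Let $\Theta\subset\CA$ be a relatively ample
effective divisor such that $h:\Theta\to B$ is smooth of relative
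dimension $g-1$ and $(\Theta^g)=g!$ on every geometric fibre. Put
\[
E:=T_{\Theta/B},\qquad V:=e^*T_{\CA/B},\qquad
Q:=\CO(\Theta)|_\Theta,\qquad \omega:=\det V^\vee .
\]
Since $T_{\CA/B}=\pi^*V$, the normal sequence of $\Theta$ reads
\begin{equation}\label{normal}
0\to E\to h^*V\to Q\to0 .
\end{equation}
Each complex fibre $A$ of $\pi$ has a unique translation-invariant
K\"ahler form $\kappa$ in the class $2\pi\,\mathrm c_1(\CO(\Theta))$. We
choose linear coordinates with $\kappa=i\sum dz_j\wedge d\bar z_j$ and
declare the $\partial/\partial z_j$ orthonormal. This metrizes $V$,
hence $\omega$, the subbundle $E$ and the quotient $Q$. These are the
metrics of \cite{MR}. On a fibre of dimension $d$, the $L^2$ norms are
taken for the volume form $\kappa^d/((2\pi)^dd!)$. We write
\[
T(\Theta,\mtr\CO_\Theta):=\sum_q(-1)^{q+1}q\,\zeta_q'(0)
\]
for the analytic torsion, where $\zeta_q$ is the zeta function of the
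$\bar\partial$-Laplacian on $(0,q)$-forms along the fibres of $h$. It is
a function on $B(\mC)$. The Riemann zeta function is denoted by $\zeta$,
and $\CH_m:=1+\frac12+\dots+\frac1m$.

Arithmetic Chow groups are tensored with $\mQ$, and $y^{[k]}$ is the
part of degree $k$ of a class $y$. A differential form $\alpha$ also
stands for the class $(0,\alpha)$. Recall that
$h_*\alpha=\int_{\Theta/B}\alpha$, and that $\alpha\cdot y$ is the wedge
product of $\alpha$ with the curvature form of $y$.

{\bf (A) Arithmetic Riemann--Roch} \cite[Th.~7]{GS3}. If the sheaves
$\mathrm R^kh_*\CO_\Theta$ are locally free and carry their $L^2$
metrics, then
\[
\sum_k(-1)^k\ac(\mathrm R^kh_*\mtr\CO_\Theta)-T(\Theta,\mtr\CO_\Theta)
=h_*\big(\ari\Td(\mtr E)^{[g]}\big)-\int_{\Theta/B}R(E)\Td(E)
\]
in $\ACH^1(B)_\mQ$. The integral is taken on each fibre, and $R$ is the
additive class of the series
$\sum_{m\text{ odd}}(2\zeta'(-m)+\CH_m\zeta(-m))X^m/m!$.

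{\bf (B) Multiplicative classes} \cite[Th.~4.1, 4.8]{GS2}. Let
$\phi\in1+X\mQ[[X]]$. To a hermitian bundle of rank $r$, the symmetric
series $\phi(X_1)\cdots\phi(X_r)$ attaches, degree by degree, an
arithmetic class $\ari\phi$. For an exact sequence
$0\to F'\to F\to F''\to0$ of hermitian bundles with Bott--Chern class
$\widetilde\phi$, one has
\[
\ari\phi(\mtr{F'})\,\ari\phi(\mtr{F''})=\ari\phi(\mtr F)+\widetilde\phi .
\]
The formation of $\widetilde\phi$ commutes with holomorphic pull-back.

{\bf (C) The homotopy formula of Bott and Chern} (\cite[\S4]{BC}, in the
form of \cite[Th.~2]{T}). Suppose that the metrics of $F'$ and $F''$ are
induced from $F$. Write $K$ for $\frac{i}{2\pi}$ times the curvature,
and let $K_{21}$ be the lower left block of $K_F$ in the orthogonal
splitting $F=F'\oplus F''$. Then
\[
\widetilde\phi=\int_0^1\frac{\Phi(u)-\Phi(0)}{u}\,du,\qquad
\Phi(u):=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
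\det\phi\big(uK_F+(1-u)K_0+\varepsilon J\big),
\]
where
$K_0=\left(\begin{smallmatrix}K_{F'}&0\\K_{21}&K_{F''}\end{smallmatrix}\right)$
and $J=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.

We begin with the left-hand side of (A). Put
\[
\ell_g:=\sum_{k=0}^{g-1}(-1)^k\binom gk\log(g-k).
\]

\begin{lemma}\label{coh}
The sheaves $\mathrm R^kh_*\CO_\Theta$ are locally free, and
\[
\sum_k(-1)^k\ac(\mathrm R^kh_*\mtr\CO_\Theta)=(-1)^g\,\ac(\mtr\omega)-\ell_g .
\]
\end{lemma}
\beginProof
We use the standard description of the cohomology of an abelian variety
\cite[\S\S13, 16]{Mu}, together with base change. The sheaf
$W:=\mathrm R^1\pi_*\CO$ is locally free of rank $g$, and
$\mathrm R^k\pi_*\CO=\Lambda^kW$. The sheaf
$\mathrm R^k\pi_*\CO(-\Theta)$ is zero for $k\neq g$ and invertible for
$k=g$. As $\mathrm R^gh_*\CO_\Theta=0$, the map
$\mathrm R^g\pi_*\CO(-\Theta)\to\mathrm R^g\pi_*\CO$ is a surjection of
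line bundles, hence an isomorphism. Restriction therefore gives
\[
\Lambda^kW\simeq\mathrm R^kh_*\CO_\Theta\qquad(0\leqslant k\leqslant g-1).
\]
A complex fibre $A$ has volume $(\Theta^g)/g!=1$, so the harmonic forms
$d\bar z_I$ are $L^2$-orthonormal. Thus
$\mathrm R^k\pi_*\mtr\CO=\Lambda^k\mtr W$ isometrically. The Serre
duality pairing is $\pm(2\pi i)^{-g}\int_A$, and it has modulus $1$ on
the unit vectors $dz_1\wedge\dots\wedge dz_g$ and
$d\bar z_1\wedge\dots\wedge d\bar z_g$. Hence
$\ac(\mtr W)=-\ac(\mtr\omega)$.

On a compact K\"ahler manifold $(M,\kappa)$ of dimension $d$, an
antiholomorphic $k$-form $\nu$ is harmonic, and
\[
\|\nu\|^2_M=\frac1{(2\pi)^d(d-k)!}
\Big|\int_M\nu\wedge\bar\nu\wedge\kappa^{d-k}\Big| .
\]
The divisor $\Theta\cap A$ is Poincar\'e dual to $\kappa/2\pi$, so
restriction to it multiplies $\|\nu\|^2$ by $g-k$. Since $\Lambda^kW$
has rank $\binom gk$, we get
\begin{equation}\label{rank}
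\ac(\mathrm R^kh_*\mtr\CO_\Theta)
=-\binom{g-1}{k-1}\ac(\mtr\omega)-\binom gk\log(g-k),
\end{equation}
with $\binom{g-1}{-1}=0$. It remains to note that
$\sum_{k=0}^{g-1}(-1)^{k-1}\binom{g-1}{k-1}=(-1)^g$ for $g\geqslant2$.
\finProof

For the right-hand side of (A), put $\hat x:=\ac(\mtr Q)$, let $x$ be
its curvature form, and let
\[
\xi:=\frac1{g!}\,h_*(\hat x^g)\in\ACH^1(B)_\mQ .
\]
One degree lower we have
\begin{equation}\label{degree}
h_*(\hat x^{g-1})=\int_{\Theta/B}x^{g-1}=(\Theta^g)=g!\,.
\end{equation}

\begin{lemma}\label{mult}
Let $\phi\in1+X\mQ[[X]]$, and write $1/\phi=\sum f_jX^j$ and
$\phi'/\phi=\sum b_jX^j$. Then
\[
\frac1{g!}\,h_*\big(\ari\phi(\mtr E)^{[g]}\big)
=f_g\,\xi-b_0f_{g-1}\,\ac(\mtr\omega)
+\sum_{m=1}^{g-1}\CH_m\,b_m\,f_{g-1-m}.
\]
\end{lemma}
\beginProof
Applied to \eqref{normal}, (B) gives
\[
\ari\phi(\mtr E)=h^*\ari\phi(\mtr V)\cdot\sum_jf_j\hat x^j
+\widetilde\phi\wedge\sum_jf_jx^j .
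\]
We have $\ari\phi(\mtr V)=1-b_0\ac(\mtr\omega)+\cdots$, and
$h_*(\hat x^j)=0$ for $j<g-1$. By the projection formula and
\eqref{degree}, the first summand accounts for the first two terms of
the statement. The second summand contributes a function on $B(\mC)$,
which can be computed one fibre at a time. By \eqref{degree} again, it
suffices to show that on each complex fibre of $h$
\begin{equation}\label{sec}
\widetilde\phi=\sum_{m\geqslant1}\CH_m\,b_m\,x^m .
\end{equation}
On such a fibre $h^*\mtr V$ is flat. In a unitary frame adapted to $E$,
its connection matrix has off-diagonal blocks $\beta$ and $-\beta^*$,
where $\beta$ is a row of $1$-forms. Flatness gives
$K_E=\frac i{2\pi}\beta^*\wedge\beta$ and
$x=\frac i{2\pi}\beta\wedge\beta^*$. Moving one $1$-form past $2m-1$
others, we find
\begin{equation}\label{trace}
\tr K_E^m=-x^m\qquad(m\geqslant1).
\end{equation}
Put $s=1-u$. Then
$\det\phi(sK_E)=\exp\tr\log\phi(sK_E)=\phi(sx)^{-1}$. In (C) we have
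$K_F=0$ and $K_0=K_E\oplus x$, so
\[
\Phi(u)=\det\phi(sK_E)\;\phi(sx)\;\tr\frac{\phi'}{\phi}(sK_E)
=(g-1)b_0-\sum_{m\geqslant1}b_m(1-u)^mx^m .
\]
Now \eqref{sec} follows from $\int_0^1(1-(1-u)^m)\,du/u=\CH_m$.
\finProof

Take first $\phi=1+X$, so that $f_j=b_j=(-1)^j$. The left-hand side in
Lemma~\ref{mult} vanishes, because $E$ has rank $g-1$. This gives
\begin{equation}\label{xi}
\xi=\sum_{m=1}^{g-1}\CH_m-\ac(\mtr\omega).
\end{equation}
Take next $\phi=\Td=X/(1-e^{-X})$. Then
\[
f_j=\frac{(-1)^j}{(j+1)!},\qquad
\frac{\phi'}{\phi}=\frac1X-\frac1{e^X-1}
=\frac12+\sum_{m\text{ odd}}\zeta(-m)\frac{X^m}{m!}.
\]
Let $\sum'$ denote a sum over the odd $m$ with
$1\leqslant m\leqslant g-1$. For these $m$ we have
$g!\,f_{g-1-m}/m!=(-1)^g\binom gm$. Lemma~\ref{mult} thus becomes
\begin{equation}\label{todd}
(-1)^g\,h_*\big(\ari\Td(\mtr E)^{[g]}\big)
=\frac{\xi}{g+1}+\frac12\,\ac(\mtr\omega)
+{\sum}'\binom gm\CH_m\zeta(-m).
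\end{equation}
In the cohomology of a fibre of $h$, the sequence \eqref{normal} gives
$R(E)\Td(E)=-R(x)\sum_jf_jx^j$. The same coefficients and
\eqref{degree} therefore yield
\begin{equation}\label{R}
(-1)^g\int_{\Theta/B}R(E)\Td(E)
=-{\sum}'\binom gm\big(2\zeta'(-m)+\CH_m\zeta(-m)\big).
\end{equation}
We substitute Lemma~\ref{coh}, \eqref{xi}, \eqref{todd} and \eqref{R}
into (A). The coefficient of $(-1)^g\ac(\mtr\omega)$ in the torsion is
$1+\frac1{g+1}-\frac12=\frac{g+3}{2g+2}$. Writing $m=2k+1$ in $\sum'$,
we have proved:

\begin{theor}\label{main}
In $\ACH^1(B)_\mQ$ we have
\begin{align*}
T(\Theta,\mtr\CO_\Theta)={}&(-1)^g\,\frac{g+3}{2g+2}\,\ac(\mtr\omega)
-\frac{(-1)^g}{g+1}\sum_{m=1}^{g-1}\CH_m\\
&-2(-1)^g\sum_{k=0}^{\lfloor g/2\rfloor-1}\binom g{2k+1}
\big(\zeta'(-1-2k)+\zeta(-1-2k)\,\CH_{2k+1}\big)\\
&-\sum_{k=0}^{g-1}(-1)^k\binom gk\log(g-k).
\end{align*}
\end{theor}

Let $C_g$ be the sum of the constant terms on the right. By the
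definition of $\ACH^1(B)_\mQ$, the theorem provides an integer
$l\geqslant1$ and a nowhere vanishing section $\mu$ of
$\omega^{\otimes l(g+3)}$ on the scheme $B$ such that
\[
\exp T(\Theta,\mtr\CO_\Theta)=e^{C_g}\,\|\mu\|^{(-1)^{g+1}/(l(g+1))}.
\]
This is the algebraicity statement that \cite{MR} applies, over $\mQ$,
to Yoshikawa's modular form. As in that paper, the argument does not
determine $l$.

{\bf Remark.} Lemma~\ref{mult} uses the principality of the polarization
only through \eqref{degree}. For a smooth relatively ample divisor with
$(\Theta^g)=\chi\cdot g!$, the same computation gives the right-hand
side of (A), which is then $\chi$ times the expression found above.

\section{Appendix: the logarithmic term}

Theorem~2.4 of \cite{MR} is Theorem~\ref{main} with $\ell_g$ replaced by
\[
\ell_g':=\log\frac{g(g-2)\cdots}{(g-1)(g-3)\cdots}
=\sum_{k=0}^{g-1}(-1)^k\log(g-k).
\]
The discrepancy comes from \eqref{rank}. Multiplying the squared norm on
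a bundle of rank $r$ by $t$ changes $\ac$ by $-r\log t$, and the rank
$r=\binom gk$ is missing from the corresponding step of
\cite[Lemme~2.2]{MR}.

\begin{prop}
If $(g-1)!$ is invertible on $B$, then $\ell_g=\ell_g'$ in
$\ACH^1(B)_\mQ$. On the other hand, there is a family over $\mZ$ with
$g=3$ for which Theorem~\ref{main} fails when $\ell_g$ is replaced by
$\ell_g'$.
\end{prop}
\beginProof
The number $\ell_g-\ell'_g$ is an integral combination of the $\log n$
with $2\leqslant n\leqslant g-1$. If $n$ is a unit on $B$, its
arithmetic divisor is $(0,-2\log n)$, so $\log n=0$ in $\ACH^1(B)_\mQ$.
This proves the first assertion.

For the second, let $B\subset\mathbb A^{14}_\mZ$ be the open subscheme
of ternary quartic forms that vanish at $P=(0:0:1)$ and define a smooth
curve. It has a point of characteristic $2$, namely $X^3Y+Y^3Z+Z^3X$.
Let $C\to B$ be the universal curve and $\CA$ its Jacobian. No geometric
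fibre of $C$ is hyperelliptic, so $D\mapsto\CO(D-2P)$ embeds the
relative symmetric square of $C$ in $\CA$ as a theta divisor that is
smooth over $B$. Theorem~\ref{main} applies to this family.

Here $\ell_3'-\ell_3=\log4$. If the formula also held with $\ell_3'$,
there would be an integer $n\geqslant1$ and a unit $f$ on $B$ with
$|f|=2^n$ on $B(\mC)$. A holomorphic function of constant modulus on the
connected manifold $B(\mC)$ is constant. Since $f$ is defined over
$\mQ$, we would have $f=\pm2^n$, which is not a unit on $B$.
\finProof

\begin{thebibliography}{99}

\bibitem{A} D.~Abramovich, \emph{Subvarieties of semiabelian varieties},
Compositio Math. {\bf 90} (1994), 37--52.

\bibitem{BC} R.~Bott and S.~S.~Chern, \emph{Hermitian vector bundles and
the equidistribution of the zeroes of their holomorphic sections}, Acta
Math. {\bf 114} (1965), 71--112.

\bibitem{GRS} H.~Gillet, D.~R\"ossler and C.~Soul\'e, \emph{An
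arithmetic Riemann--Roch theorem in higher degrees}, Ann. Inst. Fourier
{\bf 58} (2008), 2169--2189; arXiv:0802.1400.

\bibitem{GS1} H.~Gillet and C.~Soul\'e, \emph{Arithmetic intersection
theory}, Publ. Math. IH\'ES {\bf 72} (1990), 93--174.

\bibitem{GS2} H.~Gillet and C.~Soul\'e, \emph{Characteristic classes for
algebraic vector bundles with hermitian metric I, II}, Ann. of Math.
{\bf 131} (1990), 163--203, 205--238.

\bibitem{GS3} H.~Gillet and C.~Soul\'e, \emph{An arithmetic
Riemann--Roch theorem}, Invent. Math. {\bf 110} (1992), 473--543.

\bibitem{MR} V.~Maillot and D.~R\"ossler, \emph{Formes automorphes et
th\'eor\`emes de Riemann-Roch arithm\'etiques}, Ast\'erisque {\bf 328}
(2009), 237--253; arXiv:0806.1765.

\bibitem{Mo} C.~Mourougane, \emph{Computations of Bott--Chern classes on
$\mathbb P(E)$}, Duke Math. J. {\bf 124} (2004), 389--420;
arXiv:math/0305236.

\bibitem{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University
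Press, 1970.

\bibitem{RS} D.~B.~Ray and I.~M.~Singer, \emph{Analytic torsion for
complex manifolds}, Ann. of Math. {\bf 98} (1973), 154--177.

\bibitem{T} H.~Tamvakis, \emph{Bott--Chern forms and arithmetic
intersections}, Enseign. Math. {\bf 43} (1997), 33--54;
arXiv:alg-geom/9611005.

\bibitem{Y} K.-I.~Yoshikawa, \emph{Discriminant of theta divisors and
Quillen metrics}, J. Differential Geom. {\bf 52} (1999), 73--115;
arXiv:math/9904092.

\end{thebibliography}

\end{document}
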